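\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator*{\E}{E}
\newcommand{\dV}{\mathcal{V}}
\newcommand{\dX}{\mathcal{X}}
\newcommand{\dH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\Utl}{\textsc{Utl}}
\newcommand{\Eff}{\textsc{Eff}}
\newcommand{\bal}{\mathsf{bal}}
\newcommand{\hu}{\hat{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimality of bank account mechanisms via resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers items over several stages to a buyer whose multi-dimensional
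types are independent across stages. Mirrokni, Paes Leme, Tang and Zuo proved
that every incentive compatible and ex-post individually rational mechanism can
be replaced by a \emph{bank account mechanism}, which remembers a single number.
The replacement gives the buyer the same expected utility, earns at least the
same revenue, and is deterministic if the original mechanism is.

We prove this theorem in about a page. The seller draws, once and in advance, a
table that assigns a fictitious history of the original mechanism to each
balance. Every table defines a bank account mechanism with the right buyer
utility. A suitably random table earns exactly the original revenue on average,
so some table earns at least as much. The proof needs no symmetrization, envelope
theorem or dynamic program.
\end{abstract}

\section{Introduction}

A seller who meets the same buyer repeatedly can earn far more by linking the
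sales than by running separate auctions, even if the buyer must never end up
with negative utility \cite{PPPR16}. The price is a very large design space,
since each sale may depend on all earlier bids. Bank account mechanisms,
introduced in \cite{MPTZ16a}, keep only a nonnegative balance from one stage to
the next. The main theorem of Mirrokni, Paes Leme, Tang and Zuo
\cite[Theorem~3.5]{MPTZ16b} says that this restriction costs nothing. Their
approximation and algorithmic results, which we do not revisit, rest on it.

A proof has to deal with two issues.

{\bf \noindent Incentives.} After the history is forgotten, truthful bidding must
remain optimal at every balance, including balances reached by lying, and
individual rationality must hold on every path.

{\bf \noindent Revenue.} It is natural to merge histories that give the buyer the
same conditional expected utility, keeping a profitable representative of each
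class. But a choice of representatives at one stage changes the classes, and
their probabilities, at later stages. The proof in \cite{MPTZ16b} therefore
rearranges the payments, builds a sequence of $T$ mechanisms, and shows by
induction that each round of merging preserves the earlier rounds. It then
converts the resulting symmetric mechanism into a bank account mechanism with
the envelope theorem.

In this paper, we choose the representatives \emph{at random}, each from the
conditional distribution on its class. On average this changes the distribution
of the balance at no stage, so all stages can be treated at once. Revenue is
compared only once, at the very end. Lemma~\ref{lem:table} settles incentives for
every choice of representatives, using a single inequality.
Lemma~\ref{lem:random} shows that the random choice preserves expected welfare.
Together they give Theorem~\ref{thm:main}, which is the theorem of
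\cite{MPTZ16b} in full. The only outside result used is that one can sample from
a conditional distribution. The argument also represents the original mechanism
as a lottery over bank account mechanisms (Corollary~\ref{cor:lottery}), and it
recovers the ``core'' normal form of \cite{MPTZ16b} (Corollary~\ref{cor:core}).

The closest work is \cite{MPTZ16b} itself. We take from it the use of conditional
utility as the balance, the idea of representative histories, and the form of the
stage rules. The same authors later proved a version of the theorem for a variant
of the definition \cite{MPTZ20}; as we recall it, that proof also front-loads
payments and symmetrizes stage by stage. Independently of \cite{MPTZ16b}, Ashlagi,
Daskalakis and Haghpanah \cite{ADH16} obtained an optimal mechanism with a scalar
state for one item per stage, by solving nested static problems. Promised utility
as a state variable goes back at least to \cite{SS87,TW90}.

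Our probabilistic step adapts two classical ideas from Markov decision processes.
Derman and Strauch \cite{DS66} match the one-stage marginals of any policy by a
randomized Markov policy. Such a policy is in turn a mixture of nonrandomized
Markov policies; see Feinberg \cite{Fei82} and Yu \cite[Theorem~3.2]{Yu22}, and
also Blackwell \cite{Bla64} on the sufficiency of memoryless strategies. Our
contribution is to apply these ideas with the histories of the given mechanism in
the role of actions. We prove what we need from them directly.

\section{Setting}

We use the model of \cite{MPTZ16b}. At stage $t\in[T]$ there are $k_t$ items, and
an additive buyer privately learns a type $V_t\sim\F_t$ in
$\dV_t=\Real_+^{k_t}$. The types $V_1,\dots,V_T$ are independent and
$\E[\One\cdot V_t]<\infty$. Nothing else is assumed about the $\F_t$.
Allocations lie in $\dX_t=[0,1]^{k_t}$. Let $\dH_t=\dV_1\times\dots\times\dV_t$
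be the set of histories of length $t$, with $\dH_0=\{\emptyset\}$, and let
$H_t=(V_1,\dots,V_t)$. As usual, all rules and strategies are Borel measurable,
and the truthful expected utilities below are taken to be finite.

\subsection{Dynamic Mechanisms}

\begin{definition}[Direct Mechanism]
A direct mechanism $M$ consists of allocation rules $x_t:\dH_t\to\dX_t$ and
payment rules $p_t:\dH_t\to\Real$ for $t\in[T]$. It is \emph{deterministic} if
every $x_t$ takes values in $\{0,1\}^{k_t}$.
\end{definition}

When the reports so far are $h\in\dH_t$ and the current type is $v$, the stage
utility is $u_t(h;v)=x_t(h)\cdot v-p_t(h)$. Let $U_t^\beta(h)$ be the expected
utility from stages $t+1,\dots,T$ if the buyer continues with strategy $\beta$.
We omit $\beta$ when it is truthful. The mechanism is \emph{incentive compatible}
(IC) if, for all $t$, $h\in\dH_{t-1}$, $v,v'\in\dV_t$ and $\beta$,
\begin{equation}\label{eq:ic}
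  u_t(h,v;v)+U_t(h,v)\ \ge\ u_t(h,v';v)+U_t^\beta(h,v').
\end{equation}
For $h=(v_1,\dots,v_t)$, define the \emph{conditional utility}
\[
  g_t(h)=\sum_{\tau\le t}u_\tau(v_1,\dots,v_\tau;v_\tau)+U_t(h).
\]
Thus $g_T$ is the total utility of a truthful buyer, and
$g_t(h)=\E[g_T(h,V_{t+1},\dots,V_T)]$. The mechanism is \emph{ex-post
individually rational} (IR) if $g_T\ge0$ everywhere. Its expected buyer utility,
welfare and revenue are
\[
  \Utl(M)=g_0(\emptyset),\qquad
  \Eff(M)=\sum_{t=1}^T\E[x_t(H_t)\cdot V_t],\qquad
  \Rev(M)=\Eff(M)-\Utl(M).
\]

\begin{lemma}\label{lem:g}
If $M$ is IC and IR, then for all $t\in[T]$, $h\in\dH_{t-1}$ and $v,v'\in\dV_t$,
\begin{gather}
  g_t(h,v)\ge0,\qquad \E[g_t(h,V_t)]=g_{t-1}(h),\label{eq:mart}\\
  g_t(h,v)\ \ge\ g_t(h,v')+x_t(h,v')\cdot(v-v').\label{eq:sub}
\end{gather}
\end{lemma}

\begin{proof}
IR and independence give \eqref{eq:mart}. For \eqref{eq:sub}, take $\beta$
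truthful in \eqref{eq:ic}, write $u_t(h,v';v)=u_t(h,v';v')+x_t(h,v')\cdot(v-v')$,
and add the utility accumulated along $h$ to both sides.
\end{proof}

\section{Bank account mechanisms}

\begin{definition}[Bank Account Mechanism \cite{MPTZ16b}]\label{def:bam}
A bank account mechanism specifies, for each stage $t$, balance $b\ge0$ and report
$v\in\dV_t$, an allocation $z_t(b,v)\in\dX_t$, a payment $q_t(b,v)\ge0$, a deposit
$d_t(b,v)\ge0$, and a spend $s_t(b)\le b$, which may be negative. On reports
$v_1,\dots,v_T$ the balance evolves by
\begin{equation}\label{eq:bal}
  \bal_1=0,\qquad \bal_{t+1}=\bal_t-s_t(\bal_t)+d_t(\bal_t,v_t).
\end{equation}
At stage $t$ the buyer receives $z_t(\bal_t,v_t)$ and the seller collects
$s_t(\bal_t)+q_t(\bal_t,v_t)$.
\end{definition}

\subsection{Sufficient conditions for IC and IR}

Put $\hu_t(b,v';v)=z_t(b,v')\cdot v-q_t(b,v')$. Following \cite{MPTZ16b}, a
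\emph{BAM} is a bank account mechanism for which there are constants
$c_1,\dots,c_T$ such that, for all $t,b,v,v'$,
\begin{gather}
  \hu_t(b,v;v)\ge\hu_t(b,v';v),\tag{B1}\label{B1}\\
  \E[\hu_t(b,V_t;V_t)]-s_t(b)=c_t,\tag{B2}\label{B2}\\
  \hu_t(b,v;v)\ge d_t(b,v).\tag{B3}\label{B3}
\end{gather}
Condition \eqref{B2} says that the buyer's expected utility in a stage does not
depend on the balance. The next lemma is essentially Lemmas~3.3 and~3.4 of
\cite{MPTZ16b}; its few lines of proof are in Appendix~\ref{app:icir}.

\begin{lemma}\label{lem:icir}
Every BAM $B$ is IC and IR, and $\Utl(B)=c_1+\dots+c_T$.
\end{lemma}

\subsection{Bank account mechanisms lose no revenue}

\begin{theorem}[{\cite[Theorem~3.5]{MPTZ16b}}]\label{thm:main}
Let $M$ be an IC and IR direct mechanism. Some BAM $B$ satisfies
\[
  \Utl(B)=\Utl(M),\qquad \Rev(B)\ge\Rev(M),
\]
and $B$ is deterministic whenever $M$ is.
\end{theorem}

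Fix $M$, with its conditional utilities $g_t$. We let the seller look up a history
of $M$ whose conditional utility equals the current balance, and act for one stage
as if that history had occurred.

\begin{definition}[Table Mechanism]\label{def:table}
To \emph{replay} $h\in\dH_{t-1}$ at stage $t$ and balance $b$ is to use the rules
\begin{align*}
  z_t(b,v)&=x_t(h,v), & d_t(b,v)&=g_t(h,v)-g_t(h,\Zero),\\
  q_t(b,v)&=z_t(b,v)\cdot v-d_t(b,v), & s_t(b)&=b-g_t(h,\Zero).
\end{align*}
A \emph{table} $r$ is a sequence of maps $r_t:\Real_+\to\dH_{t-1}$ for
$2\le t\le T$. It defines a mechanism $B^r$ as follows.
\begin{itemize}
  \item Stage $1$ replays $\emptyset$ at balance $0$. The other balances never
        occur at this stage, and we give them the same rules as balance $0$.
  \item Stage $t\ge2$ at balance $b$ replays $r_t(b)$ if $g_{t-1}(r_t(b))=b$.
        Otherwise it \emph{idles}: $z_t$, $q_t$, $d_t$ and $s_t$ are all zero.
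\end{itemize}
\end{definition}

By \eqref{eq:bal}, a replay of $h$ with report $v$ leaves the balance at
$g_t(h,v)$. Idling takes care of every wrong entry, so the table can be arbitrary.

\begin{lemma}\label{lem:table}
For every table $r$, $B^r$ is a BAM with $\Utl(B^r)=\Utl(M)$. It is deterministic
if $M$ is.
\end{lemma}

\begin{proof}
Consider a replay of $h$, and drop $t$ and $b$ from the stage rules. Subtracting
$g_t(h,\Zero)$ from both sides of \eqref{eq:sub} gives
\begin{equation}\label{eq:key}
  \hu(v;v)=d(v)\ \ge\ d(v')+z(v')\cdot(v-v')=\hu(v';v).
\end{equation}
This proves \eqref{B1} and \eqref{B3}. Since $d(\Zero)=0$, taking $v'=\Zero$ in
\eqref{eq:key} gives $d(v)\ge0$, and taking $v=\Zero$ gives $q(v')\ge0$. By
\eqref{eq:mart}, $s\le b$ and
\[
  \E[\hu(V_t;V_t)]-s=g_{t-1}(h)-b.
\]
The right side is $\Utl(M)$ at stage $1$ and $0$ at later stages. An idle stage
meets all the conditions trivially, also with value $0$. So \eqref{B2} holds with
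$c_1=\Utl(M)$ and $c_2=\dots=c_T=0$, and $\Utl(B^r)=\Utl(M)$ by
Lemma~\ref{lem:icir}. Finally, every allocation of $B^r$ is either $\Zero$ or an
allocation of $M$.
\end{proof}

It remains to find a table with enough welfare. We use the following textbook
fact \cite[Theorem~6.10]{Kal02}, in which $\sim$ denotes equality in distribution.

\begin{fact}[Conditional sampling]\label{fact}
Let $G$ be a nonnegative random variable and $H$ a random element of a Borel set
$S\subseteq\Real^n$. There is a Borel map $\rho:\Real_+\times[0,1]\to S$ such that
$(b,\rho(b,\omega))\sim(G,H)$ whenever $b\sim G$ and $\omega$ is uniform on $[0,1]$
and independent of $b$.
\end{fact}

In words, $\rho(b,\cdot)$ samples $H$ given $G=b$. When $H$ takes finitely many
values, it just cuts $[0,1]$ into intervals whose lengths are the conditional
probabilities.

For $t\ge2$, let $\rho_t$ be this map for the pair $(g_{t-1}(H_{t-1}),H_{t-1})$.
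Let $\omega_2,\dots,\omega_T$ be uniform on $[0,1]$, independent of each other and
of the types. The \emph{random table} is $r_t(b)=\rho_t(b,\omega_t)$.

\begin{lemma}\label{lem:random}
Run $B^r$ with the random table on the reports $V_1,\dots,V_T$. Put
$h_1=\emptyset$ and $h_t=r_t(\bal_t)$ for $t\ge2$. Then, for every $t$, stage $t$
almost surely replays $h_t$, and $(h_t,V_t)\sim H_t$.
\end{lemma}

\begin{proof}
This is clear for $t=1$. Let $t\ge2$ and assume it for $t-1$. Then almost surely
$\bal_t=g_{t-1}(h_{t-1},V_{t-1})$, so $\bal_t\sim g_{t-1}(H_{t-1})$. The balance
$\bal_t$ depends only on types and seeds with index below $t$, so it is
independent of $\omega_t$. By Fact~\ref{fact},
\[
  (\bal_t,h_t)\ \sim\ \big(g_{t-1}(H_{t-1}),H_{t-1}\big).
\]
Hence $g_{t-1}(h_t)=\bal_t$ almost surely, which means that $h_t$ is replayed.
Moreover $h_t\sim H_{t-1}$, and $V_t$ is independent of $h_t$, so
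$(h_t,V_t)\sim H_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:random} and Tonelli's theorem,
\[
  \E_{\omega}[\Eff(B^r)]=\sum_{t=1}^T\E[x_t(h_t,V_t)\cdot V_t]
  =\sum_{t=1}^T\E[x_t(H_t)\cdot V_t]=\Eff(M).
\]
Fix seeds for which $\Eff(B^r)\ge\Eff(M)$, and let $B=B^r$. By
Lemma~\ref{lem:table}, $B$ is a BAM, is deterministic if $M$ is, and has
$\Utl(B)=\Utl(M)$. As revenue is welfare minus utility, $\Rev(B)\ge\Rev(M)$.
\end{proof}

This completes the proof. We close with two by-products. The first comes from
leaving the seeds random.

\begin{corollary}\label{cor:lottery}
For every IC and IR mechanism $M$ there is a lottery over BAMs, drawn publicly
before stage $1$, that has the same expected revenue as $M$, the same distribution
of total buyer utility, and the same joint distribution of type and allocation at
each stage.
\end{corollary}

\begin{proof}
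Use the random table. The claims on revenue and on each stage were shown above.
Since $\hu_t(b,v;v)=d_t(b,v)$, the total utility is
$\sum_t(d_t-s_t)=\bal_{T+1}$. This equals $g_T(h_T,V_T)$ almost surely, and
$g_T(h_T,V_T)\sim g_T(H_T)$.
\end{proof}

The second concerns the normal form in \cite[Definition~3.9]{MPTZ16b}. Given a
BAM, let $\bar g_t$ be its own conditional utility, let $\mu_t=\inf\bar g_t$ for
$t<T$, and let $\mu_T=0$. The BAM is a \emph{core BAM} if, along every history and
for every $t\in[T]$,
\begin{equation}\label{eq:core}
  \bal_{t+1}=\bar g_t(v_1,\dots,v_t)-\mu_t,\qquad
  d_t(\bal_t,v_t)=\hu_t(\bal_t,v_t;v_t)
  =\int_0^1 z_t(\bal_t,\lambda v_t)\cdot v_t\,\mathrm d\lambda .
\end{equation}
Our mechanism differs from this form only by a constant shift of the balance at
each stage, as Appendix~\ref{app:core} verifies.

\begin{corollary}\label{cor:core}
In Theorem~\ref{thm:main}, $B$ can be taken to be a core BAM.
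\end{corollary}

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:icir}}\label{app:icir}

\begin{proof}
Under any strategy, $\bal_\tau$ is determined by earlier reports and is
independent of $V_\tau$. By \eqref{B1} and \eqref{B2}, the expected utility at
stage $\tau$, given the past, is therefore at most $c_\tau$, with equality for a
truthful report. So $U_t^\beta(h)\le\sum_{\tau>t}c_\tau=U_t(h)$ for all $h$ and
$\beta$. Together with \eqref{B1} at stage $t$ this gives \eqref{eq:ic}, and the
case $t=0$ gives $\Utl(B)=\sum_\tau c_\tau$. By \eqref{B3} and \eqref{eq:bal}, the
total utility of a truthful buyer is
$\sum_t(\hu_t-s_t)\ge\sum_t(d_t-s_t)=\bal_{T+1}\ge0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:core}}\label{app:core}

\begin{proof}
Let $B=B^r$. By \eqref{eq:key}, the function $\lambda\mapsto d(\lambda v)$ on
$[0,1]$ has the bounded subgradient $z(\lambda v)\cdot v$ at every point, and it
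vanishes at $0$. It is thus convex and Lipschitz, which gives the second part of
\eqref{eq:core}. That part is trivial at idle stages.

Since $d_t=\hu_t$ under truthful reports and $c_2=\dots=c_T=0$, we have
$\bar g_t=\bal_{t+1}$ for $t\ge1$. It remains to lower $\bal_{t+1}$ by $\mu_t$. Put
$m_0=0$ and $m_t=\mu_t\ge0$ for $t\ge1$. At stage $t$, a zero report takes balance
$a$ to $a-s_t(a)$. This has two consequences. First, $a-s_t(a)\ge m_t$ for every
reachable $a$, and for every $a\ge0$ if $t=1$. Second, $m_t\le m_{t-1}$ for
$t\ge2$, because then $s_t(a)=\E[d_t(a,V_t)]\ge0$.

Define $B'$ at stage $t$ and balance $b\ge0$ as follows, with $a=b+m_{t-1}$. If
$a-s_t(a)\ge m_t$, use the allocation, payment and deposit of $B$ at $a$, and
spend $s_t(a)+m_t-m_{t-1}\le b$. Otherwise $t\ge2$ and $a$ is unreachable in $B$;
set $z_t,q_t,d_t$ to zero and spend $m_t-m_{t-1}\le0$. Then $B'$ is a BAM with
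constants $c_t-m_t+m_{t-1}$, and by induction its balance after stage $t$ is
$\bal_{t+1}-m_t$. On every history it has the same allocations as $B$, and the same
total payment because $m_0=m_T=0$. So $B'$ has the same revenue and the same
$\bar g_t$ as $B$, it is deterministic if $B$ is, and it satisfies \eqref{eq:core}.
\end{proof}

\end{document}
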